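\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}
\theoremstyle{definition}
\newtheorem{example}[equation]{Example}
\newtheorem{definition}[equation]{Definition}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}

\def\Q{\mathbb{Q}}
\def\C{\mathbb{C}}
\def\P{\mathbb{P}}
\def\F{\mathbb{F}}
\def\O{\mathcal{O}}
\def\A{\mathrm{A}}
\def\SS{\mathrm{S}}
\def\SL{\mathrm{SL}}
\def\GL{\mathrm{GL}}
\def\PGL{\mathrm{PGL}}
\def\Aut{\mathrm{Aut}}
\def\Out{\mathrm{Out}}
\def\End{\mathrm{End}}
\def\Sym{\mathrm{Sym}}
\def\lct{\mathrm{lct}}
\def\tr{\mathrm{tr}}
\def\le{\leqslant}
\def\ge{\geqslant}

\title{Weakly-exceptional quotient singularities in large dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\thanks{The ground field is $\C$. Our terminology for singularities of pairs
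is that of \cite{Ko97}, and klt stands for Kawamata log terminal.}

\begin{document}

\begin{abstract}
We classify the primitive finite linear groups that define weakly-exceptional
quotient singularities, up to finitely many exceptions in all dimensions
together. In dimension $n\ge 10^5$ they exist only for prime $n$, and modulo
scalars they are the primitive groups between the Heisenberg group and its
normalizer. They are also exactly the primitive groups for which $\P^{n-1}$ is
equivariantly solid. Hence, for composite $n\ge 10^5$, no finite group makes
$\P^{n-1}$ birationally rigid. For nilpotent groups we give a
weak-exceptionality criterion in every dimension.
\end{abstract}

\maketitle

\section{Introduction}
\label{section:intro}

A finite group of linear transformations determines a singular point, the image
of the origin in the quotient, and one would like to read the geometry of this
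point off the group. For subgroups of $\SL_2(\C)$ the dictionary is classical.
Cyclic groups give singularities of type $\mathbb{A}$, which are resolved by
chains of curves. The other groups give singularities of types $\mathbb{D}$ and
$\mathbb{E}$, whose resolutions contain a distinguished curve. Shokurov and
Prokhorov turned the presence of a distinguished divisor into a definition that
makes sense in any dimension.

\begin{definition}[{\cite[Definition~4.1]{Pr00}}]
A \emph{plt blow up} of a klt germ $(X\ni O)$ is a birational morphism $W\to X$
whose exceptional locus is a prime divisor $E$ such that $(W,E)$ is purely log
terminal and $-E$ is $\Q$-Cartier and relatively ample. The germ is
\emph{weakly-exceptional} if it has exactly one plt blow up.
\end{definition}

Throughout the paper $V=\C^n$ with $n\ge 2$, the subgroup $G\subset\GL(V)$ is
finite, and $\bar{G}$ is its image in $\PGL(V)$. A \emph{lift} of $\bar{G}$ is
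any finite subgroup of $\GL(V)$ with image $\bar{G}$. Denote by
$\lct(\P^{n-1},\bar{G})$ the supremum of the numbers $\lambda$ such that
$(\P^{n-1},\lambda D)$ is log canonical for all $\bar{G}$-invariant effective
$\Q$-divisors $D$ of degree $n$. This is Tian's equivariant $\alpha$-invariant.
By a \emph{reflection} we mean an element with an eigenspace of dimension $n-1$.

\begin{theorem}[{\cite{CS11}, see \cite[Theorem~1.8]{CS14}}]
\label{theorem:lct}
In the absence of reflections in $G$, weak exceptionality of $\C^n/G$ is
equivalent to the inequality $\lct(\P^{n-1},\bar{G})\ge 1$.
\end{theorem}

Accordingly, we call the \emph{group} $G$ weakly-exceptional if
$\lct(\P^{n-1},\bar{G})\ge 1$. This fails precisely when $(\P^{n-1},D)$ is not
klt for some $\bar{G}$-invariant effective $\Q$-divisor $D$ of degree less than
$n$. In particular, a weakly-exceptional group has no (non-constant)
semi-invariants of degree less than $n$. It is also irreducible: given an
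invariant subspace of codimension $0<c<n$, average a hyperplane containing it
over $G$ and multiply the result by $c$.

Every irreducible group is induced from a \emph{primitive} one, that is, from an
irreducible group that does not permute the summands of a non-trivial direct sum
decomposition. So the primitive groups are the building blocks of the
classification. Cheltsov and Shramov found criteria for weak exceptionality in
dimensions at most $5$ (see \cite{CS11}, \cite{CS14}), and Sakovics converted
them into lists of groups in \cite{Sa10} and \cite{Sa14a}; he considered prime
dimensions in \cite{Sa14b}. The primitive weakly-exceptional groups in
dimensions $5$ and $6$ are listed in \cite[Theorems~1.19 and~1.20]{CS14}. These
criteria and lists rest on the geometry of subvarieties of small degree, which
is already very involved in $\P^5$. There is also an infinite series.

\begin{example}
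\label{example:Heisenberg}
Let $\zeta$ be a primitive $n$-th root of unity. The \emph{Heisenberg group}
$H_n\subset\GL_n(\C)$ is generated by the maps $x_i\mapsto x_{i+1}$ and
$x_i\mapsto\zeta^ix_i$, with indices taken modulo $n$. If $n=p$ is an odd prime,
the normalizer of $\bar{H}_p\cong\F_p^2$ in $\PGL_p(\C)$ is
$\F_p^2\rtimes\SL_2(\F_p)$. We say that $G$ is \emph{of Heisenberg type} if $n$
is prime and a conjugate of $\bar{H}_n$ is a normal subgroup of $\bar{G}$. For
odd $n=p$ this means that $\bar{G}=\F_p^2\rtimes K$ with $K\subset\SL_2(\F_p)$,
and $G$ is primitive exactly when $K$ preserves no line in $\F_p^2$. All these
groups are weakly-exceptional by \cite[Theorem~1.15]{CS14}.
\end{example}

We show that in large dimensions there are no other primitive examples. The same
answer solves a problem in equivariant birational geometry.

\begin{definition}
The space $\P^{n-1}$ is \emph{$\bar{G}$-solid} if it is not $\bar{G}$-birational
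to a $\bar{G}$-Mori fiber space with a base of positive dimension
(cf.~\cite{CDK23}). The group $G$ \emph{preserves a tensor decomposition} if
$V=U_1\otimes\ldots\otimes U_k$, where $k\ge 2$ and $\dim(U_i)\ge 2$, and
conjugation by $G$ permutes the subalgebras $\End(U_i)$ of $\End(V)$.
\end{definition}

\begin{theorem}
\label{theorem:main}
Suppose that $G\subset\GL_n(\C)$ is primitive and $n\ge 10^5$. Then the
following conditions are equivalent:
\begin{enumerate}
\item the group $G$ is weakly-exceptional;
\item the group $G$ has no semi-invariants of degree less than $n$ and preserves
no tensor decomposition;
\item the space $\P^{n-1}$ is $\bar{G}$-solid;
\item the number $n$ is prime, and $G$ is of Heisenberg type.
\end{enumerate}
If $G$ is primitive and $\bar{G}$ is not almost simple, then $(1)$, $(2)$ and
$(4)$ are equivalent for all $n\ge 10$.
\end{theorem}

The bound $10$ is sharp because of the nine-dimensional example in \cite{CS9}.
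For arbitrary finite groups we obtain the following structure result.

\begin{corollary}
\label{corollary:all-groups}
There is a finite list of primitive groups with the following property. Let $G$
be a weakly-exceptional group in any dimension. Then $G$ transitively permutes
the summands of a decomposition $V=V_1\oplus\ldots\oplus V_s$, where $s\ge 1$,
such that either $\dim(V_1)=1$, or the stabilizer of $V_1$ acts on it as a
primitive group of Heisenberg type, or it acts, up to conjugation and scalars,
as a group from the list.
\end{corollary}

\begin{proof}
Take a decomposition permuted by $G$ with maximal $s$, and suppose that
$m=\dim(V_1)\ge 2$. Since $G$ is irreducible, it is transitive on the summands,
and the stabilizer of $V_1$ acts on it through a primitive group $G_1$. Suppose
that $\P(V_1)$ carries a $G_1$-invariant non-klt effective $\Q$-divisor of degree
$c<m$. Pull it back by the projection $V\to V_1$ and add up the $s$ translates
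of the result. We get a $G$-invariant non-klt divisor of degree $sc<n$, which is
impossible. Thus $G_1$ is weakly-exceptional. If it is not of Heisenberg type,
then $m<10^5$ by Theorem~\ref{theorem:main}. By Jordan's theorem, each dimension
has only finitely many primitive groups up to conjugation and scalars.
\end{proof}

In \cite{CS14}, Cheltsov and Shramov proposed to combine weak exceptionality
with equivariant birational rigidity of projective spaces in order to study
Cremona groups of high rank. Recall that $\P^{n-1}$ is
\emph{$\bar{G}$-birationally rigid} if it is the only $\bar{G}$-Mori fiber space
in its $\bar{G}$-birational class. Cheltsov, Mangolte and Shramov recently asked
for which groups this holds, and found examples on $\P^4$, $\P^5$ and $\P^7$
(see \cite{CMS26}). In most dimensions there are none.

\begin{corollary}
\label{corollary:rigid}
Let $n\ge 10^5$, and let $G\subset\GL_n(\C)$ be any finite group such that
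$\P^{n-1}$ is $\bar{G}$-birationally rigid. Then $n$ is prime, $G$ is of
Heisenberg type, and $\lct(\P^{n-1},\bar{G})\ge 1$.
\end{corollary}

\begin{proof}
For $n\ge 4$, rigidity forces $G$ to be primitive by \cite[Theorem~A]{CMS26}.
Rigidity also implies solidity, so Theorem~\ref{theorem:main} applies.
\end{proof}

The proof of Theorem~\ref{theorem:main} yields some results that require neither
primitivity nor large dimension.

\begin{theorem}
\label{theorem:prime-power}
The following assertions hold for all $n\ge 2$.
\begin{enumerate}
\item Suppose that $[G,G]$ contains a scalar matrix of order $n$. If $n$ is a
prime power, then $G$ is weakly-exceptional. If $n$ is prime, then $\P^{n-1}$ is
$\bar{G}$-solid.
\item Suppose that $G$ has a normal abelian subgroup of prime power index. Then
$G$ is weakly-exceptional if and only if it has no semi-invariants of degree
less than $n$.
\item A nilpotent group $G$ is weakly-exceptional if and only if $|\bar{G}|$ is
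a prime power and $G$ has no semi-invariants of degree less than $n$.
\end{enumerate}
\end{theorem}

For instance, $H_n$ is weakly-exceptional if and only if $n$ is a prime power.

Three problems are left open. We do not determine the list in
Corollary~\ref{corollary:all-groups}, and we do not claim that $10^5$ is close
to the optimal bound. We have no criterion for general imprimitive groups.
Finally, we do not know whether groups of Heisenberg type make $\P^{p-1}$
birationally rigid for large primes $p$.

Several ideas below are borrowed. Reducing a Hilbert polynomial modulo $p$ after
applying Nadel vanishing is the idea behind \cite[Theorem~1.15]{CS14}. Our proof
of solidity is related to the use of Euler characteristics by Haution
\cite{Ha19}, Xu \cite{Xu19}, and Duncan and Sharma \cite{DS25}. Producing
invariants from bounds on character ratios is the method of Tiep's proof of
Thompson's conjecture \cite{Ti16}. His theorem gives a semi-invariant of degree
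at most $Cn$ for a large absolute constant $C$, whereas we need pencils of
degree less than $n$. Like that theorem, Theorem~\ref{theorem:main} depends on
the classification of finite simple groups. Its last assertion and
Theorem~\ref{theorem:prime-power} do not.

Section~\ref{section:prime} contains the sufficient conditions for weak
exceptionality and solidity. Sections~\ref{section:tensor}
and~\ref{section:invariants} construct obstructions to both properties, from
tensor decompositions and from invariants respectively.
Theorem~\ref{theorem:main} is deduced in Section~\ref{section:proof}. The
estimates for simple groups are collected in Appendix~\ref{section:simple}.

\section{Prime power dimensions}
\label{section:prime}

Here we prove the first two assertions of Theorem~\ref{theorem:prime-power}. We
use the following elementary identity: if $P$ is a polynomial of degree at most
$n-1$, and $a$ is its coefficient in degree $n-1$, then
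\begin{equation}
\label{equation:difference}
\sum_{m=0}^{n-1}(-1)^{n-1-m}\binom{n-1}{m}P(m)=(n-1)!\,a.
\end{equation}

\begin{lemma}
\label{lemma:Nadel}
Suppose that a prime $p$ divides the dimension of every $G$-subrepresentation of
$\Sym^m(V^\vee)$ for $1\le m\le n-1$. Then $G$ is weakly-exceptional.
\end{lemma}

\begin{proof}
Otherwise there is an invariant effective $\Q$-divisor of degree less than $n$
whose multiplier ideal $\mathcal{J}$ differs from $\O_{\P^{n-1}}$. Put
$P(m)=\chi(\mathcal{J}(m))$. By the Nadel vanishing theorem (see
\cite[Theorem~9.4.8]{La04}), one has $P(m)=h^0(\mathcal{J}(m))$ for $m\ge 0$.
Thus $P(0)=0$, and $p$ divides $P(1),\ldots,P(n-1)$. Since $\mathcal{J}$ has
rank one, the right hand side of \eqref{equation:difference} equals $1$. This is
a contradiction.
\end{proof}

If $G$ has a normal abelian subgroup whose index is a power of $p$, then the
dimensions of all its irreducible representations are powers of $p$ by It\^o's
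theorem. One-dimensional subrepresentations of $\Sym^m(V^\vee)$ are spanned by
semi-invariants. So Lemma~\ref{lemma:Nadel} implies
Theorem~\ref{theorem:prime-power}(2).

Now suppose that $[G,G]$ contains a scalar matrix $z$ of order $n$, and denote
by $\zeta$ the scalar by which it acts on $V^\vee$. The determinant of $z$ is
$1$ in every representation $W$ of $G$. Therefore,
\begin{equation}
\label{equation:determinant}
\text{if $z$ acts on $W$ as $\zeta^m$, then $n$ divides $m\dim(W)$.}
\end{equation}
If $n$ is a power of $p$, this gives the hypothesis of Lemma~\ref{lemma:Nadel}.
The next lemma completes the proof of Theorem~\ref{theorem:prime-power}(1).

\begin{lemma}
\label{lemma:solid}
If $n=p$ is prime and $z\in[G,G]$ is as above, then $\P^{p-1}$ is
$\bar{G}$-solid.
\end{lemma}

\begin{proof}
Suppose the contrary. Equivariant resolution gives smooth projective
$\bar{G}$-varieties $Y$ and $B$, an equivariant birational morphism
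$\pi\colon Y\to\P^{p-1}$, and an equivariant surjective morphism $f\colon Y\to B$
whose general fiber $F$ is birational to a terminal Fano variety. Both $F$ and
$B$ have positive dimension, so both have dimension at most $p-2$. One has
$\chi(\O_F)=1$ by Kawamata--Viehweg vanishing and rationality of terminal
singularities. One has $\chi(\O_B)=1$, because $B$ is unirational.

By \eqref{equation:difference}, an integer-valued polynomial $P$ of degree at
most $p-2$ with $P(0)=1$ takes a value prime to $p$ at one of the points
$1,\ldots,p-1$. Put $L=\pi^*\O_{\P^{p-1}}(1)$. We see that $\chi(F,L^m\vert_F)$
is prime to $p$ for some $1\le m\le p-1$. Hence one of the sheaves $R^if_*(L^m)$
has rank $r$ prime to $p$. For this sheaf, put
$$
M=\Big(\Lambda^rR^if_*\big(L^m\big)\Big)^{\vee\vee}.
$$
Since $B$ is smooth, $M$ is a line bundle. It inherits a $G$-linearization from
$L$, and $z$ acts on it as $\zeta^{mr}$. By \eqref{equation:determinant}, all
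cohomology groups of $M^j$ have dimension divisible by $p$ for $1\le j\le p-1$.
Thus the polynomial $P(j)=\chi(B,M^j)$ has degree at most $p-2$, equals $1$ at
$0$, and is divisible by $p$ at $1,\ldots,p-1$. This is impossible.
\end{proof}

\section{Tensor decompositions}
\label{section:tensor}

In this section we show that a tensor decomposition obstructs both weak
exceptionality and solidity. We begin with a standard source of Mori fiber
spaces (cf.~\cite[\S2]{CMS26}).

\begin{lemma}
\label{lemma:fibration}
The space $\P^{n-1}$ is not $\bar{G}$-solid in each of the following cases:
\begin{enumerate}
\item there is an equivariant dominant rational map from $\P^{n-1}$ to a variety
of positive dimension such that the components of its general fiber are
uniruled;
\item there is a $\bar{G}$-invariant pencil of hypersurfaces of degree less than
$n$.
\end{enumerate}
\end{lemma}

\begin{proof}
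In the first case, resolve the map equivariantly and take its Stein
factorization. The canonical class is not pseudo-effective on a general fiber,
so the equivariant Minimal Model Program over the base ends with a Mori fiber
space (see \cite{BCHM}). Its base has positive dimension.

In the second case, the pencil gives a map to $\P^1$. A component of its general
fiber is a hypersurface of degree less than $n$. By adjunction, the canonical
class of a resolution of this component is negative on a general curve section.
Thus it is uniruled by \cite{MM86}, and we are in the first case.
\end{proof}

Suppose that $G$ preserves a tensor decomposition. If it is not transitive on
the factors, we can collect them into two invariant groups. So we may assume
that one of the following holds:
\begin{itemize}
\item[(A)] $k=2$, and the factors have dimensions $2\le a<b$;
\item[(B)] $k\ge 2$, and all factors have the same dimension $a\ge 2$.
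\end{itemize}
Let $\Gamma$ be the image of $\SL(U_1)\times\ldots\times\SL(U_k)$ in $\GL(V)$.
It is normalized by $G$. By the Skolem--Noether theorem, an element of $G$ that
preserves every subalgebra $\End(U_i)$ has the form
$g_1\otimes\ldots\otimes g_k$.

\begin{lemma}
\label{lemma:tensor-lct}
A group that preserves a tensor decomposition is not weakly-exceptional.
\end{lemma}

\begin{proof}
In case (A), identify $V$ with the space of $a\times b$ matrices (for $a=2$ and
$b=3$ this obstruction appears in \cite{CS11}). The matrices of rank less than
$a$ form an invariant subvariety $Z$ of codimension $b-a+1$. Let $D$ be the
average over $G$ of the divisor of one maximal minor. It has degree $a$ and
multiplicity at least $1$ along $Z$. Hence $(b-a+1)D$ is not klt, and its degree
is $a(b-a+1)<n$.

In case (B), choose a basis $e_1,\ldots,e_a$ in every factor. For the standard
Hermitian form, the tensor $\sum_i e_i^{\otimes k}$ is orthogonal to the tangent
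space of its $\Gamma$-orbit. By the Kempf--Ness theorem this orbit is closed, so
$\Gamma$ has a non-constant homogeneous invariant. The product of its
$G$-translates is a form $f$ of some degree $d>0$ that is invariant under both
$\Gamma$ and $G$.

Let $y_I$, where $I=(i_1,\ldots,i_k)$, be the coordinates on $V$. Define the
weight of $y_I$ as the number of $j$ with $i_j\ne 1$, and put $w=k(a-1)/a$. The
weights of all coordinates add up to $nw$, and there are $aw$ coordinates of
weight one. Since $f$ is invariant under the diagonal torus of $\Gamma$, in each
of its monomials every index occurs $d/a$ times in every position. Hence each
monomial of $f$ has weight $dw$.

In the affine chart $y_{(1,\ldots,1)}=1$, let $\Lambda$ be the subspace on which
the coordinates of weight one vanish. Let $\Gamma'\subset\Gamma$ consist of the
maps that, in each factor, fix $e_2,\ldots,e_a$ and add a linear combination of
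these vectors to $e_1$. The group $\Gamma'$ preserves the chart and acts on the
coordinates of weight one simply transitively, by translations. So the chart is
isomorphic to $\Gamma'\times\Lambda$, and $f$ is pulled back from $\Lambda$. The
weights of the coordinates on $\Lambda$ are positive and add up to $(n-a)w$.
Therefore the log canonical threshold of $f\vert_\Lambda$ at the origin is at
most $(n-a)/d$ (see \cite[Proposition~8.13]{Ko97}). Thus the invariant divisor
$\frac{n-a}{d}\,\mathrm{div}(f)$ is not klt, and its degree is $n-a$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{theorem:prime-power}(3)]
Let $G$ be nilpotent and weakly-exceptional. Then $V$ is irreducible, so it is a
tensor product of irreducible representations of the Sylow subgroups of $G$. By
Lemma~\ref{lemma:tensor-lct}, only one of them has dimension greater than one.
Hence $|\bar{G}|$ is a prime power. It remains to apply
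Theorem~\ref{theorem:prime-power}(2), taking the scalars in $G$ as the normal
abelian subgroup.
\end{proof}

To deal with solidity we need a special case of a theorem of Guralnick and Tiep.

\begin{theorem}[{\cite[Theorem~1.1]{GT08}}]
\label{theorem:Sym4}
If $a>12$, then every finite subgroup of $\GL_a(\C)$ acts reducibly on
$\Sym^4(\C^a)$.
\end{theorem}

\begin{lemma}
\label{lemma:tensor-solid}
If $G$ preserves a tensor decomposition and $n\ge 10^5$, then $\P^{n-1}$ is not
$\bar{G}$-solid.
\end{lemma}

\begin{proof}
We apply Lemma~\ref{lemma:fibration}. In case (A), sending a matrix to the span
of its rows is an equivariant rational map onto $\mathrm{Gr}(a,b)$. Its fibers
are open subsets of $\P^{a^2-1}$.

In case (B) with $k\ge 3$, one has $\dim(\Gamma)<n^{2/3}\log_2n<n-1$. By
Rosenlicht's theorem, the field of $\Gamma$-invariant rational functions on
$\P^{n-1}$ defines a rational map onto a variety of positive dimension, whose
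general fibers are closures of $\Gamma$-orbits. These are unirational of
positive dimension. The map is equivariant, because $G$ normalizes $\Gamma$.

It remains to treat case (B) with $k=2$. Then $V$ is the space of $a\times a$
matrices, $a>12$, and $G$ preserves the hypersurface $\det=0$. A subgroup
$G_0\subset G$ of index at most $2$ acts on its complement $\PGL_a(\C)$ by
$X\mapsto g_2Xg_1^{-1}$, where $g_i$ ranges over a finite subgroup
$K_i\subset\PGL_a(\C)$.

Let $W_j$ be the irreducible representation of $\PGL_a(\C)$ with highest weight
$(j,0,\ldots,0,-j)$. By Pieri's formula,
$$
\End\big(\Sym^4(\C^a)\big)=W_0\oplus W_1\oplus W_2\oplus W_3\oplus W_4.
$$
So Theorem~\ref{theorem:Sym4} implies that each $K_i$ fixes a non-zero vector in
some $W_j$ with $1\le j\le 4$. The sum $\bigoplus_{j\ge 0}W_j$ is the ring of
sections of $\O(1,1)$ on the variety of point-hyperplane flags, and hence is a
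domain. Taking powers, we see that both $K_1$ and $K_2$ fix non-zero vectors in
$W_{12}$.

Choose a non-zero $K_1$-invariant $w_1\in W_{12}$ and a non-zero $K_2$-invariant
$w_2\in W_{12}^\vee$. The matrix coefficient $X\mapsto w_2(Xw_1)$ is
$G_0$-invariant. It is non-constant, because $W_{12}$ is irreducible and
non-trivial. Since $W_{12}$ is contained in $\Sym^{12}(\End(\C^a))$, this
function can be written as $F/\det^{12}$ for a form $F$ of degree $12a$. Thus
the space of all $G_0$-invariant functions of this shape, which includes the
constants, has dimension at least $2$. The group $G/G_0$ has order at most $2$,
so it preserves a two-dimensional subspace. We obtain an invariant pencil of
degree $12a<n$.
\end{proof}

\section{Invariants of small degree}
\label{section:invariants}

Let us say that $\bar{G}$ \emph{has a small pencil} if some lift of $\bar{G}$
has two linearly independent invariants of the same degree $d<n$. In this case
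$G$ has a semi-invariant of degree $d$, and $\P^{n-1}$ is not $\bar{G}$-solid by
Lemma~\ref{lemma:fibration}. This section provides three constructions of small
pencils.

\begin{lemma}
\label{lemma:Molien}
Let $n\ge 10^5$. Then $\bar{G}$ has a small pencil provided that
\begin{itemize}
\item[(a)] some lift of $\bar{G}$ contains at most $n/10$ scalar matrices;
\item[(b)] $\log_2|\bar{G}|\le n/125$;
\item[(c)] $|\tr(g)|\le 79n/80$ for every non-scalar $g\in G$.
\end{itemize}
\end{lemma}

\begin{proof}
Condition (c) does not depend on the lift, so we may assume that $G$ contains
exactly $e\le n/10$ scalar matrices. Choose a multiple $d$ of $e$ with
$9n/10\le d<n$. Let $h(g)$ be the trace of $g$ on $\Sym^d(V^\vee)$. It depends
only on the image of $g$ in $\bar{G}$, and the dimension of the space of
invariants of degree $d$ is the average of $h$ over $\bar{G}$. Put
$N=h(1)=\binom{n+d-1}{d}$. Note that $N\ge 2^d$.

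The number $h(g)$ is the coefficient of $u^d$ in the series
$$
\frac{1}{\det(1-ug^{-1})}=\exp\Big(\sum_{j\ge 1}\tr(g^{-j})\frac{u^j}{j}\Big).
$$
Let $g$ be non-scalar, and put $t=d/(n+d)\ge 9/19$. Apply Cauchy's estimate on
the circle $|u|=t$, using (c) for $j=1$ and the bound $|\tr(g^{-j})|\le n$ for
$j\ge 2$. We get
$$
|h(g)|\le t^{-d}(1-t)^{-n}\exp(-nt/80).
$$
The largest of the $n+d+1\le 2n$ terms in the expansion of $(t+(1-t))^{n+d}$ is
$\binom{n+d}{d}t^d(1-t)^n$. Hence
$t^{-d}(1-t)^{-n}\le 2n\binom{n+d}{d}\le 4nN$. Using (b), we obtain
$$
\sum_{1\ne g\in\bar{G}}|h(g)|\le
4nN\exp\Big(\frac{n\ln 2}{125}-\frac{9n}{1520}\Big)\le
4nN\exp\Big(-\frac{n}{3000}\Big)\le\frac{N}{2}.
$$
So the dimension of the space of invariants is at least $N/(2|\bar{G}|)\ge 2$.
\end{proof}

For a prime $p$, consider the group $\bar{H}_p^k\cong\F_p^{2k}$ acting on the
projectivization of $(\C^p)^{\otimes k}$. Its normalizer is known as the
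Clifford group, and its invariants come from coding theory (see \cite{NRS06}).

\begin{lemma}
\label{lemma:Clifford}
Suppose that $n=p^k$ with $k\ge 2$, and $\bar{G}$ normalizes $\bar{H}_p^k$. If
$n\ge 10$, then $G$ has a semi-invariant of degree less than $n$. If $n\ge 10^5$,
then $\bar{G}$ has a small pencil.
\end{lemma}

\begin{proof}
If $p=2$, put $e=8$ and let $C\subset\F_2^8$ be the extended Hamming code. If
$p$ is odd, put $e=4p$. Then the standard quadratic form on $\F_p^e$ is split,
and the vector $\mathbf{1}=(1,\ldots,1)$ is isotropic; let $C$ be a maximal
isotropic subspace containing it. In both cases $\mathbf{1}\in C=C^\perp$. Label
the coordinates $x_v$ on $V$ by the vectors $v\in\F_p^k$, and consider the
non-zero form
$$
f=\sum_{c^1,\ldots,c^k\in C}\ \prod_{i=1}^{e}x_{(c^1_i,\ldots,c^k_i)}.
$$

The Clifford group is generated by the affine substitutions of $v$, the maps
$x_v\mapsto\exp(2\pi\sqrt{-1}\,Q(v)/p)x_v$ with $Q$ a polynomial of degree at
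most $2$, the Fourier transform in $v_1$, and, if $p=2$, the map that multiplies
$x_v$ by $\sqrt{-1}$ when $v_1=1$ and fixes the other coordinates. The first two
kinds of maps preserve $f$, because $C$ is linear and
$\mathbf{1}\in C\subset C^\perp$. The Fourier transform preserves $f$ up to a
scalar by Poisson summation, because $C=C^\perp$. The last map preserves $f$,
because the weights of the Hamming code are divisible by $4$. So $f$ is a
semi-invariant of $G$ of degree $e$, and $e<n$ unless $n\in\{4,8,9\}$.

Now let $n\ge 10^5$. We check the conditions of Lemma~\ref{lemma:Molien}. The
matrices over $\bar{G}$ that fix $f$ form a lift with $e\le 4\sqrt{n}$ scalars,
which gives (a). The Clifford group is an extension of $\mathrm{Sp}_{2k}(\F_p)$
by $\F_p^{2k}$, so its order is at most $p^{2k^2+3k}$. Hence
$$
\log_2|\bar{G}|\le 2(\log_2n)^2+3\log_2n\le n/125,
$$
which gives (b).

Finally, $|\tr(g)|^2$ is the trace of conjugation by $g$ on $\End(V)$. Matrices
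representing the elements of $\bar{H}_p^k$ form a basis of $\End(V)$, and
conjugation by $g$ is monomial in this basis. Its non-zero diagonal entries are
the values of a character of the centralizer of $g$ in $\bar{H}_p^k$. So
$|\tr(g)|^2$ is either zero or a power of $p$. For non-scalar $g$ it is less
than $n^2$, and hence at most $n^2/2$. This gives (c).
\end{proof}

Condition (c) may fail for symmetric groups. For them we use the argument behind
the lower bound for spherical designs in \cite{DGS77}.

\begin{lemma}
\label{lemma:symmetric}
Suppose that $n\ge 10^5$, and $\bar{G}$ is contained in the projective image of
an irreducible linear representation of $\SS_m$ on $V$, where $m\ge 10$. Then
$\bar{G}$ has a small pencil.
\end{lemma}

\begin{proof}
It suffices to find two invariants of $\SS_m$. The representation is real, so
it has a positive definite invariant quadratic form $q$. Put
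$j=\lfloor(n-1)/2\rfloor$. We claim that some real point of $\P^{n-1}$ has an
orbit of length less than $2^j$. By \cite{Ra77}, either $V$ is the standard
representation up to the sign character, or $n\ge m(m-3)/2$. In the former case
there is a real orbit of length $n+1$. In the latter case $m\le 2\sqrt{n}$, and
$$
\log_2(m!)\le 2\sqrt{n}\log_2(2\sqrt{n})<j.
$$

Since $\binom{n+j-1}{j}\ge 2^j$, a non-zero real form $h$ of degree $j$ vanishes
on this orbit. The sum of the translates of $h^2$ is a non-zero invariant of
degree $2j<n$. It vanishes at a real point, so it is not proportional to $q^j$.
\end{proof}

\section{Singularities of large dimension}
\label{section:proof}

We can now prove Theorem~\ref{theorem:main}. The reduction to the groups
considered above is standard Clifford theory.

\begin{lemma}
\label{lemma:structure}
If $G$ is primitive, then one of the following holds:
\begin{itemize}
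\item[(I)] $G$ preserves a tensor decomposition;
\item[(II)] $n=p^k$ for a prime $p$, and a conjugate of $\bar{H}_p^k$ is a
normal subgroup of $\bar{G}$;
\item[(III)] $S\subset\bar{G}\subset\Aut(S)$ for a non-abelian simple group $S$
whose preimage in $G$ is irreducible.
\end{itemize}
\end{lemma}

\begin{proof}
Let $\bar{N}$ be a minimal normal subgroup of $\bar{G}$, and let $N$ be its
preimage in $G$. By primitivity, $V$ is isotypic as a representation of $N$. So
$V=U\otimes U'$, where $N$ spans the subalgebra $\End(U)$. One has
$\dim(U)\ge 2$, since $N$ is not scalar. The group $G$ normalizes $\End(U)$ and
its centralizer $\End(U')$. If $\dim(U')\ge 2$, we get (I). So we may assume
that $N$ is irreducible.

Suppose that $\bar{N}$ is an elementary abelian $p$-group. Commutators in $N$
define an alternating form on $\bar{N}$, which is non-degenerate by Schur's
lemma. A symplectic basis identifies $\bar{N}$ with $\bar{H}_p^k$, and we get
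(II).

Otherwise $\bar{N}=S_1\times\ldots\times S_k$, where the $S_i$ are non-abelian
simple groups permuted by $G$. Let $L_i$ be the commutator subgroup of the
preimage of $S_i$. It is perfect, so every matrix that commutes with $L_i$
modulo scalars commutes with $L_i$. In particular, the groups $L_i$ commute with
each other. Hence $V=U_1\otimes\ldots\otimes U_k$, where $L_i$ spans $\End(U_i)$.
For $k\ge 2$ we get (I). For $k=1$ the centralizer of $S_1$ in $\PGL(V)$ is
trivial by Schur's lemma, and we get (III).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{theorem:main}]
If $G$ is of Heisenberg type, then $[G,G]$ contains the commutator of the two
generators of $H_n$, which is a scalar matrix of order $n$. So (4) implies (1)
and (3) by Theorem~\ref{theorem:prime-power}(1). Furthermore, (1) implies (2) by
Lemma~\ref{lemma:tensor-lct}. These implications hold in every dimension.

Suppose that $n\ge 10^5$ and (4) fails. We have to show that (2) and (3) fail.
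In case (I) of Lemma~\ref{lemma:structure}, condition (2) fails by definition,
and (3) fails by Lemma~\ref{lemma:tensor-solid}. In case (II) one has $k\ge 2$,
so $\bar{G}$ has a small pencil by Lemma~\ref{lemma:Clifford}. In case (III),
Theorem~\ref{theorem:simple} below shows that either Lemma~\ref{lemma:Molien} or
Lemma~\ref{lemma:symmetric} applies, so $\bar{G}$ again has a small pencil. A
small pencil contradicts both (2) and (3).

Finally, suppose that $n\ge 10$, the group $\bar{G}$ is not almost simple, and
(2) holds. Then we are in case (II), and $k=1$ by Lemma~\ref{lemma:Clifford}.
This is condition (4).
\end{proof}

\appendix

\section{Almost simple groups}
\label{section:simple}

Let $G$ and $S$ be as in case (III) of Lemma~\ref{lemma:structure}, and let
$n\ge 10^5$. The commutator subgroup of the preimage of $S$ in $G$ is a
quasisimple group that acts irreducibly on $V$.

\begin{theorem}
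\label{theorem:simple}
Either $G$ satisfies conditions (a), (b) and (c) of Lemma~\ref{lemma:Molien}, or
it satisfies the hypothesis of Lemma~\ref{lemma:symmetric}.
\end{theorem}

We use the following bound of Gluck and Magaard.

\begin{theorem}[{\cite{Gl93}, \cite{GM95}; see also \cite[\S2]{GT12}}]
\label{theorem:Gluck}
Let $L$ be a finite quasisimple group such that $L/Z(L)$ is not $\A_m$ with
$m\ge 10$. Then $|\chi(g)|\le\frac{19}{20}\chi(1)$ for every non-trivial
irreducible character $\chi$ of $L$ and every non-central $g\in L$.
\end{theorem}

We also need three general remarks. First, the extension of $\bar{G}$ by all
scalar matrices defines a class in $H^2(\bar{G},\C^*)$. By restriction and
corestriction, its order $e$ is at most $|\Out(S)|$ times the exponent of the
Schur multiplier of $S$. The class is represented by a cocycle with values in
the $e$-th roots of unity, so $\bar{G}$ has a lift with at most $e$ scalars.
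Thus (a) follows from the inequality $e\le n/10$.

Second, put $x=\log_2(8n)>19$. Then
\begin{equation}
\label{equation:numerical}
2x^2+x+\log_2(6x)\le\frac{n}{125}\qquad\text{and}\qquad 6x(x+1)\le\frac{n}{10}.
\end{equation}
Indeed, for $n=10^5$ the left hand sides are less than $796$ and $2430$, and
their ratios to $n$ decrease as $n$ grows.

Third, assume that $G$ is unitary and, following \cite{GT12}, put
$$
\ell(g)=\frac{1}{\sqrt{n}}\min_{|\lambda|=1}\|g-\lambda\|
=\sqrt{2-\frac{2|\tr(g)|}{n}},
$$
where $\|\cdot\|$ is the Hilbert--Schmidt norm. This is a function on $\bar{G}$.
It is invariant under conjugation and inversion, and
$\ell(gh)\le\ell(g)+\ell(h)$. Hence
\begin{equation}
\label{equation:commutator}
\ell\big([g,h]\big)\le 2\ell(g).
\end{equation}
Condition (c) says that $\ell(g)^2\ge 1/40$ for all $1\ne g\in\bar{G}$.

\begin{lemma}
\label{lemma:Lie}
If $S$ is not $\A_m$ with $m\ge 10$, then (a), (b) and (c) hold.
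\end{lemma}

\begin{proof}
For $1\ne g\in\bar{G}$ there is $h\in S$ such that $1\ne[g,h]\in S$. Then
$\ell([g,h])^2\ge 1/10$ by Theorem~\ref{theorem:Gluck}, and
\eqref{equation:commutator} gives (c).

Suppose that $S$ is a sporadic group, the Tits group, or $\A_m$ with $m\le 9$.
Then $|\Aut(S)|<2^{180}$ and $e\le 48$ (see \cite{Atlas}), so (a) and (b) hold.

In the remaining cases $S$ is of Lie type. Let $r$ be the rank of the ambient
simple algebraic group. Let $q\ge 2$ be the usual field parameter, normalized so
that the Suzuki and Ree groups are defined over the field with $q^2$ elements.
The Landazuri--Seitz table of lower bounds for the degrees of projective
representations \cite{LS74}, including its exceptional entries, gives
$n\ge q^r/8$. Thus
$$
r\le r\log_2q\le x.
$$
The dimension $\delta$ of the algebraic group is at most $r\max(2r+1,31)$. The
tables in \cite{Atlas} show that $|S|\le q^\delta$, that
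$|\Out(S)|\le 6r\log_2q$, and that the exponent of the Schur multiplier is at
most $\max(12,r+1)$. Therefore
$$
\log_2|\bar{G}|\le x(2x+1)+\log_2(6x)\qquad\text{and}\qquad e\le 6x(x+1).
$$
Now (a) and (b) follow from \eqref{equation:numerical}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{theorem:simple}]
By Lemma~\ref{lemma:Lie}, we may assume that $S=\A_m$ with $m\ge 10$. Then
$\bar{G}\subset\SS_m$, and $V$ is an irreducible representation of $2.\A_m$.
Condition (a) holds, because $e\le 4$.

Suppose that $V$ is the restriction of a linear representation of $\SS_m$. Since
$\Aut(\A_m)=\SS_m$ and the centralizer of $S$ in $\PGL(V)$ is trivial, the
normalizer of $S$ is the image of $\SS_m$. So the hypothesis of
Lemma~\ref{lemma:symmetric} holds. Two cases remain. In each of them we prove
(b) and the inequality $\ell(c)\ge 1$ for a $3$-cycle $c$.

\emph{Case 1: $V$ is a faithful representation of $2.\A_m$.} Then
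$n\ge 2^{\lfloor(m-2)/2\rfloor}$ (see \cite{KT12}), so that $m\le 2x$ and
$\log_2(m!)\le 2x\log_2(2x)\le 2x^2$. Thus (b) follows from
\eqref{equation:numerical}. The preimage of $\A_4$ in $2.\A_m$ is $\SL_2(\F_3)$.
Its irreducible representations that are non-trivial on the center have
dimension $2$, and in each of them a lift of $c$ has trace of absolute value
$1$. Hence $|\tr(c)|\le n/2$, that is, $\ell(c)\ge 1$.

\emph{Case 2: $V$ is one of the two constituents of the restriction to $\A_m$ of
the representation of $\SS_m$ given by a self-conjugate partition $\lambda$.}
Let $\chi_\lambda$ be the character of the latter representation, and let $l+1$
be the length of the first row of $\lambda$. The diagram of $\lambda$ lies in a
square with side $l+1$ and contains the hook $(l+1,1^l)$. So $m\le(l+1)^2$ and
$2n=\chi_\lambda(1)\ge\binom{2l}{l}$. If $l\le 10$, then
$\log_2(m!)\le\log_2(121!)<800\le n/125$. If $l\ge 11$, then
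$$
\log_2(m!)\le(l+1)^3\le\frac{1}{250}\binom{2l}{l}\le\frac{n}{125}.
$$
This proves (b).

The $3$-cycles form one conjugacy class in $\A_m$, so
$\tr(c)/n=\chi_\lambda(c)/\chi_\lambda(1)$. Let $\sigma$ be the sum of the
squares of the contents of the boxes of $\lambda$. The Frobenius formula (see
\cite{In50}) reads
$$
\frac{\chi_\lambda(c)}{\chi_\lambda(1)}
=\frac{3\sigma}{m(m-1)(m-2)}-\frac{3}{2(m-2)}.
$$
The diagram has $s\le(m-1)/2$ boxes of positive content, and the set of their
contents is an interval of integers starting at $1$. By symmetry,
$$
\sigma\le 2(1^2+\ldots+s^2)\le\frac{m(m^2-1)}{12}.
$$
Hence both fractions on the right hand side of the Frobenius formula lie between
$0$ and $1/2$. Again $|\tr(c)|\le n/2$ and $\ell(c)\ge 1$.

It remains to deduce (c) in both cases. An element $1\ne g\in\bar{G}$ fails to
commute with some $3$-cycle $c'$. Then $h=[g,c']$ is a non-trivial permutation
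that moves at most $6$ points. Choose a point $i$ moved by $h$ and three points
$j,j',j''$ fixed by $h$. The commutator of $h$ with $(i\,j)(j'\,j'')$ is the
$3$-cycle $(h(i)\,j)(i\,j)$. Applying \eqref{equation:commutator} twice, we get
$4\ell(g)\ge 1$. Thus $\ell(g)^2\ge 1/16$, and (c) holds.
\end{proof}

\end{document}
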